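# A short proof of the Simonovits–Sós theorem with linear bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that every vertex subset of an $n$-vertex graph contains the expected number of copies of a fixed graph $H$ with at least one edge, up to an error $\delta n^{v(H)}$. We give a short, elementary and self-contained proof that the graph has edge discrepancy $O(\delta)$. This contains the polynomial bound of Conlon, Fox and Sudakov and its recent linear strengthening by Yue. A separate short argument recovers the explicit dependence on the density that Conlon, Fox and Sudakov obtained for cliques.

## 1. Introduction

Throughout, $H$ is a graph on $\{1,\dots,r\}$ with $m\ge1$ edges, $0<p<1$, and $G$ is a graph on a set $V$ of $n$ vertices. Let $N(S)$ be the number of labeled copies of $H$ in $G[S]$. We assume that

$$\big|N(S)-p^m|S|^r\big|\le\delta n^r\qquad\text{for all }S\subseteq V.\tag{1}$$

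Let $e(A,B)$ count the adjacent pairs in $A\times B$. We want to bound the edge discrepancy

$$\varepsilon=n^{-2}\max_{A,B\subseteq V}\big|e(A,B)-p|A||B|\big|.$$

**Theorem 1.** *If (1) holds, then $\varepsilon\le C(p,r)\,\delta$.*

**Theorem 2.** *If (1) holds with $H=K_r$ and $r\ge3$, then $\varepsilon\le C(r)\,p^{-2r(r-1)}\delta$.*

Both statements hold for every $n$.

### Previous results

Simonovits and Sós [9] used the regularity lemma to prove that $\varepsilon\to0$ as $\delta\to0$.

Conlon, Fox and Sudakov [1] avoided the regularity lemma and proved two theorems. To guarantee $e(S,S)=p|S|^2\pm\varepsilon_0n^2$ for all $S$, it suffices to take

- $\delta=c(r)p^{2r^2}\varepsilon_0$ when $H=K_r$ and $n$ is large [1, Theorem 1.1];
- $\delta=c'(p,r)\varepsilon_0^{c(p,r)}$ for general $H$ [1, Theorem 1.2].

Theorem 2 implies the first of these. Theorem 1 implies the second, with $c(p,r)=1$.

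Under the stronger hypothesis that each vertex of $H$ may be confined to its own set, Reiher and Schacht [7] obtained a polynomial bound and He [2] a linear one. Theorem 1 was conjectured in [1] and recently proved by Yue [10].

### What is new

The contribution of this paper is the proof. Theorem 1 follows from three short lemmas about the adjacency function $W$ of $G$.

1. Under (1), $W-p$ is within $O(\delta)$ in cut norm of a function $L$ whose $L^1$ norm is $O(\varepsilon)$.
2. Every function $L$ is regular on some large pair of sets, with an error that is an arbitrarily small multiple of its $L^1$ norm.
3. Under (1), regularity of $W$ on one large pair implies quasirandomness of the whole graph, with a comparable error.

Together they give $\varepsilon\le\varepsilon/2+O(\delta)$.

For comparison, the polynomial bound in [1] needs an iterated density increment, an optimization over the resulting set sizes, and a separate argument for large deviations based on a regular-subset lemma of Conlon and Fox. Yue proves a local estimate of the form $\varepsilon=O(\delta+\varepsilon^{5/4})$. That proof uses Grothendieck's inequality, Schatten norms, an analysis of five induced subgraphs and an edge-substitution argument. It then invokes the Simonovits–Sós theorem itself to make $\varepsilon$ small. Our proof has no iteration and uses none of these results.

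For cliques we keep the symmetric double count of [1]. A direct calculation then replaces the Kruskal–Katona theorem, the Erdős–Goldberg–Pach–Spencer lemma and the concentration argument used there.

### Borrowed ideas

The two facts in Section 2 are standard; compare [1, 10] and [5, Section 10.5]. The two-rooted count $K$ in Lemma 3 also appears in [10]. Finding one regular pair without a regular partition is a known technique [4, 6], and regularity relative to the $L^1$ norm was studied by Scott [8]. Step 2 of Lemma 5 is a form of a monotonicity argument used in earlier proofs [1, 3, 10].

## 2. Notation and two standard facts

Constants in $O(\cdot)$ depend only on $p$ and $r$. Random vertices are independent, and uniform in $V$ unless another set is specified. We write $\|u\|_1=\mathbb E|u|$.

For $U:V^2\to\mathbb R$ and nonempty sets $A,B\subseteq V$, not necessarily disjoint, define the cut norm

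$$\|U\|_{A,B}=\max_{f,g:V\to[0,1]}\big|\mathbb E_{x\in A,\,y\in B}\,U(x,y)f(x)g(y)\big|,\qquad \|U\|=\|U\|_{V,V}.$$

By bilinearity, the maximum is attained at indicator functions. Thus $\varepsilon=\|W-p\|$, where $W:V^2\to\{0,1\}$ is the adjacency function of $G$. Also $\|U\|_{A,B}\le\|U\|\,n^2/(|A||B|)$.

Call $U$ *$\eta$-regular on $A\times B$* if $\|U-q\|_{A,B}\le\eta$ for some constant $q$. At the cost of doubling $\eta$, we may take $q$ to be the mean of $U$ on $A\times B$.

We use two elementary observations repeatedly. First, testing against the sets where $u$ is positive and negative gives

$$|\mathbb E\,uh|\le\eta\ \text{ for all $[0,1]$-valued }h\quad\Longrightarrow\quad\|u\|_1\le2\eta.\tag{2}$$

Second, for $t\ge0$ and integers $k\ge1$,

$$|t^k-p^k|\ge p^{k-1}|t-p|.\tag{3}$$

Define the symmetrized count

$$F(x_1,\dots,x_r)=\frac1{r!}\sum_{\pi\in S_r}\ \prod_{ij\in E(H)}W(x_{\pi(i)},x_{\pi(j)}).$$

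Let $\xi$ be the least number such that

$$\big|\mathbb E\,(F-p^m)f_1(x_1)\cdots f_r(x_r)\big|\le\xi\qquad\text{for all }f_1,\dots,f_r:V\to[0,1].\tag{4}$$

**Fact A (polarization).** $\xi\le C(r)\,p^{-m}\delta$.

*Proof.* Let $D(f_1,\dots,f_r)$ be the expectation in (4). Let $D^*(f)$ be the contribution to $D(f,\dots,f)$ of the tuples with distinct entries. The other tuples have probability at most $\binom r2/n$, so (1) gives $|D^*(1_S)|\le\delta+\binom r2/n$. Since $D^*(f)$ is affine in each value $f(v)$, the same bound holds for all $f:V\to[0,1]$. Hence $|D(f,\dots,f)|\le\delta+r^2/n$.

The form $D$ is symmetric and multilinear. So, with $f_I=\sum_{i\in I}f_i$,

$$r!\,D(f_1,\dots,f_r)=\sum_{I\subseteq\{1,\dots,r\}}(-1)^{r-|I|}D(f_I,\dots,f_I).$$

As $0\le f_I\le r$, this gives $\xi\le(2r)^r(\delta+r^2/n)$.

To bound $1/n$, let $S$ be a uniformly random subset of $V$. Then

$$\mathbb E N(S)=2^{-r}N(V),\qquad \mathbb E|S|^r\ge(\mathbb E|S|^2)^{r/2}\ge(n/2)^r(1+1/n).$$

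Applying (1) to $S$ and to $V$ yields $2^{-r}p^m/n\le2\delta$. ∎

**Fact B (counting).** *Let each $x_k$ be uniform in a set $A_k$, and let $i\ne j$. Let $\Psi(x_1,\dots,x_r)$ be a product of $[0,1]$-valued functions, none of which depends on both $x_i$ and $x_j$. Then*

$$\big|\mathbb E\,(W(x_i,x_j)-q)\Psi\big|\le\|W-q\|_{A_i,A_j}.$$

*Proof.* Once the other variables are fixed, $\Psi$ has the form $f(x_i)g(x_j)$. ∎

Thus, in an average such as (4), we may replace factors $W(x_i,x_j)$ of $F$ by constants $q\in[0,1]$, one at a time. Each replacement costs at most $\|W-q\|_{A_i,A_j}$.

## 3. Proof of Theorem 1

**Lemma 3 (from cut norm to $L^1$ norm).** *There is a function $L:V^2\to\mathbb R$ with $\|L\|_1=O(\varepsilon)$ and $\|W-p-L\|=O(\xi)$.*

*Proof.* Put $K(x_1,x_2)=\mathbb E_{x_3,\dots,x_r}F-p^m$. By (4), $\|K\|\le\xi$.

Replace every factor of $F$ other than $W(x_1,x_2)$ by $p$. A fraction $m/\binom r2$ of the $r!$ products contain $W(x_1,x_2)$, so $F-p^m$ becomes

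$$\lambda\,(W(x_1,x_2)-p),\qquad\text{where }\lambda=mp^{m-1}\big/\tbinom r2 .$$

No replaced factor lies on the pair $\{1,2\}$. Fact B therefore permits these replacements in the presence of an *arbitrary* weight $h(x_1,x_2)\in[0,1]$, and gives

$$\big|\mathbb E\,\big(K-\lambda(W-p)\big)h\big|\le m\varepsilon .$$

By (2), $\|K-\lambda(W-p)\|_1\le2m\varepsilon$. Take $L=W-p-K/\lambda$. ∎

**Lemma 4 (a regular pair).** *For every $L:V^2\to\mathbb R$ and $\kappa>0$ there are sets $A,B$ with $|A||B|\ge4^{-1/\kappa^2}n^2$ such that $L$ is $24\kappa\|L\|_1$-regular on $A\times B$.*

*Proof.* We may assume $\|L\|_1=1$. Write $L=P-Q$ with $P=1+\max(L,0)$ and $Q=1+\max(-L,0)$. Let $P_R$ and $Q_R$ denote the means on a nonempty rectangle $R=A\times B$. Choose $R$ to minimize

$$P_R\cdot Q_R\cdot\big(n^2/|R|\big)^{\kappa^2}.$$

This product is at most $4$ for $R=V^2$, and each of its three factors is always at least $1$. So at the minimum each factor is at most $4$. In particular, $R$ has the required size.

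Let $R_1\subseteq R$ be any nonempty rectangle. Extend it to a partition of $R$ into at most three nonempty rectangles $R_i$. Define probability vectors $s,u,v$ by

$$s_i=|R_i|/|R|,\qquad u_i=s_iP_{R_i}/P_R,\qquad v_i=s_iQ_{R_i}/Q_R .$$

Minimality says that $(u_i/s_i)(v_i/s_i)\ge s_i^{\kappa^2}$. Hence

$$\sum_i s_i\ln\frac{s_i}{u_i}+\sum_i s_i\ln\frac{s_i}{v_i}\le\kappa^2\sum_i s_i\ln\frac1{s_i}\le2\kappa^2 .$$

From $\ln t\ge2-2t^{-1/2}$ we get the following weak form of Pinsker's inequality:

$$\sum_i s_i\ln\frac{s_i}{u_i}\ge\sum_i(\sqrt{s_i}-\sqrt{u_i})^2\ge\frac{(s_1-u_1)^2}4 .$$

The same holds for $v$. So $|u_1-s_1|$ and $|v_1-s_1|$ are at most $3\kappa$.

The mean of $(P-P_R)1_{R_1}$ on $R$ is $P_R(u_1-s_1)$. As $R_1$ was arbitrary, $P$ is $12\kappa$-regular on $R$. So is $Q$, and the lemma follows. ∎

**Lemma 5 (one regular pair suffices).** *If $|A|,|B|\ge\gamma n>0$ and $W$ is $\eta$-regular on $A\times B$, then $\varepsilon=O(\eta+\gamma^{-r}\xi)$.*

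*Proof.* By increasing $\eta$ we may assume $\eta\ge\gamma^{-r}\xi$, and we must then show $\varepsilon=O(\eta)$. Since $\varepsilon\le1$, we may also assume that $\eta$ is small in terms of $p$ and $r$. Whenever each $x_i$ is uniform in some set of size at least $\gamma n/2$, (4) gives

$$\mathbb E\,(F-p^m)f(x_1)g(x_2)=O(\eta)\qquad\text{for all }f,g:V\to[0,1].\tag{5}$$

**Step 1: $\|W-p\|_{A,A}=O(\eta)$.**

Let $q$ be the mean of $W$ on $A\times B$. Let $\tau$ be the mean of $F$ on $B^r$, which is the homomorphism density of $H$ in $G[B]$. By (5), $\tau=p^m+O(\eta)$.

First take $x_1\in A$ and $x_2,\dots,x_r\in B$. Each of the $r!$ products in $F$ has mean at most $q$ if it involves $x_1$, and mean $\tau$ otherwise. At least one product involves $x_1$, so (5) gives $q\ge p^m-O(\eta)$. Thus $q,\tau\ge p^m/2$.

Next take $x_1,x_2\in A$ and $x_3,\dots,x_r\in B$. In (5), use Fact B to replace each factor $W(x_i,x_j)$ with $i\le2<j$ by $q$, and then average over $x_3,\dots,x_r$. This turns $F$ into $aW(x_1,x_2)+b$, where the constants $a,b$ do not depend on $f,g$. Therefore

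$$\|aW+b-p^m\|_{A,A}=O(\eta).$$

The coefficient $a$ is a nonempty sum over the products containing $W(x_1,x_2)$. Each contributes at least $q^m\tau/r!$, because its factors on $x_3,\dots,x_r$ form a subgraph of $H$, whose density in $G[B]$ is at least $\tau$. So $1/a=O(1)$, and $W$ is $O(\eta)$-regular on $A\times A$.

Let $s$ be the mean of $W$ on $A\times A$. Taking all $x_i\in A$ in (5) and replacing all factors by $s$ gives $s^m=p^m+O(\eta)$. By (3), $s=p+O(\eta)$, which completes Step 1.

**Step 2: $\|W-p\|_{V,A}=O(\eta)$.**

Let $T\subseteq A$ with $|T|\ge|A|/2$. Then $\|W-p\|_{T,T}\le4\|W-p\|_{A,A}=O(\eta)$. For $x\in V$ put $d_T(x)=\mathbb E_{y\in T}W(x,y)$.

In (5), take $x_1\in V$, $x_2,\dots,x_r\in T$ and $g=1$. Replace the factors not involving $x_1$ by $p$, and average over $x_2,\dots,x_r$. This turns $F$ into $\phi(d_T(x_1))$, where

$$\phi(t)=\frac1r\sum_{i=1}^r p^{\,m-\deg_H(i)}\,t^{\deg_H(i)} .$$

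By (2), $\|\phi(d_T)-p^m\|_1=O(\eta)$. Each summand of $\phi$ is nondecreasing for $t\ge 0$ and equals $p^m$ at $t=p$, and some vertex of $H$ has positive degree. So (3) gives $|\phi(t)-p^m|\ge p^{m-1}|t-p|/r$. Hence $\|d_T-p\|_1=O(\eta)$, and therefore

$$\big|e(X,T)-p|X||T|\big|=O(\eta\, n|A|)\qquad\text{for all }X\subseteq V.$$

Every smaller subset of $A$ is the difference of two admissible sets, namely $A$ and its own complement in $A$. So the last bound holds for all $T\subseteq A$, which completes Step 2.

**Step 3.** By Step 2, $W$ is $O(\eta)$-regular on $V\times A$. Applying Step 1 to the pair $(V,A)$ gives $\|W-p\|_{V,V}=O(\eta)$. ∎

**Proof of Theorem 1.** Let $\kappa>0$ and $\gamma=4^{-1/\kappa^2}$. Take $L$ from Lemma 3, and take $A,B$ from Lemma 4 applied to $L$. Then $|A|,|B|\ge\gamma n$ and $\|W-p-L\|_{A,B}=O(\xi/\gamma)$. So $W$ is $O(\kappa\varepsilon+\xi/\gamma)$-regular on $A\times B$. By Lemma 5,

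$$\varepsilon\le C_0\,(\kappa\varepsilon+\gamma^{-r}\xi),$$

where $C_0$ depends on $p$ and $r$ but not on $\kappa$. Choosing $\kappa=1/(2C_0)$ gives $\varepsilon\le2C_0\gamma^{-r}\xi$, and Fact A finishes the proof. ∎

## 4. Proof of Theorem 2

Theorem 1 already gives linear dependence for cliques. This section is needed only for the explicit power of $p$, and it does not use Section 3.

Now $m=\binom r2$ and $F=\prod_{i<j}W(x_i,x_j)$. We show that

$$\varepsilon\le65\,m\,p^{-3m}\xi .\tag{6}$$

Since $4m=2r(r-1)$, Theorem 2 then follows from Fact A. We may assume $\xi\le p^m/2$, as otherwise (6) is trivial.

Fix $g:V\to[0,1]$, and put

$$d(x)=\mathbb E_yW(x,y),\qquad d_g(x)=\mathbb E_yW(x,y)g(y),\qquad h=d_g\,d^{\,r-2}.$$

As in [1], count the $(r-1)$-cliques in the common neighborhood of two vertices:

$$J(x,x')=\mathbb E_{y_2,\dots,y_r}\ g(y_2)\prod_{2\le i<j\le r}W(y_i,y_j)\prod_{i=2}^rW(x,y_i)W(x',y_i).$$

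For fixed $x$, apply (4) with $f_1$ arbitrary, $f_2=g\,W(x,\cdot)$ and $f_3=\dots=f_r=W(x,\cdot)$. By (2), this gives $\mathbb E_{x'}|J(x,x')-p^mh(x)|\le2\xi$. Since $J$ is symmetric,

$$\|h-\mathbb Eh\|_1\le\mathbb E_{x,x'}|h(x)-h(x')|\le\theta,\qquad\text{where }\theta=4p^{-m}\xi.\tag{7}$$

Define $q\in[0,1]$ by $q^{r-1}=\mathbb E\,d^{\,r-1}$. Then $q^{r-2}\ge q^{r-1}\ge\mathbb EF\ge p^m/2$. The case $g=1$ of (7) says that $\|d^{\,r-1}-q^{r-1}\|_1\le\theta$. We also have $0\le d_g\le d$ and

$$|d^{\,r-1}-q^{r-1}|=d\,|d^{\,r-2}-q^{r-2}|+q^{r-2}|d-q| .$$

It follows that

$$\|h-q^{r-2}d_g\|_1\le\theta\qquad\text{and}\qquad q^{r-2}\|d-q\|_1\le\theta.\tag{8}$$

By (7), (8) and the identity $\mathbb E\,d_g=\mathbb E\,gd$, consecutive terms of the sequence

$$q^{r-2}d_g,\qquad h,\qquad\mathbb Eh,\qquad q^{r-2}\,\mathbb E\,d_g,\qquad q^{r-1}\,\mathbb Eg$$

differ by at most $\theta$ in $L^1$. Hence $\|d_g-q\,\mathbb Eg\|_1\le4\theta/q^{r-2}\le32p^{-2m}\xi$. As $g$ was arbitrary,

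$$\|W-q\|\le32p^{-2m}\xi .$$

Finally, (4) and Fact B give $|q^m-p^m|\le\xi+m\|W-q\|\le33mp^{-2m}\xi$. By (3), $|q-p|\le33mp^{-3m}\xi$. Since $\varepsilon\le\|W-q\|+|q-p|$, this proves (6). ∎

## References

1. D. Conlon, J. Fox and B. Sudakov, Hereditary quasirandomness without regularity, *Math. Proc. Cambridge Philos. Soc.* 164 (2018), 385–399; arXiv:1611.02099.
2. X. He, Linear dependence between hereditary quasirandomness conditions, *Electron. J. Combin.* 25(4) (2018), P4.12.
3. S. Janson, Quasi-random graphs and graph limits, *European J. Combin.* 32 (2011), 1054–1083.
4. J. Komlós and M. Simonovits, Szemerédi's regularity lemma and its applications in graph theory, in *Combinatorics, Paul Erdős is Eighty*, Vol. 2, Bolyai Society, 1996, 295–352.
5. L. Lovász, *Large Networks and Graph Limits*, American Mathematical Society, 2012.
6. Y. Peng, V. Rödl and A. Ruciński, Holes in graphs, *Electron. J. Combin.* 9 (2002), R1.
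7. C. Reiher and M. Schacht, Quasirandomness from hereditary subgraph densities, manuscript, as described in [1, 2].
8. A. Scott, Szemerédi's regularity lemma for matrices and sparse graphs, *Combin. Probab. Comput.* 20 (2011), 455–466.
9. M. Simonovits and V. T. Sós, Hereditarily extended properties, quasi-random graphs and not necessarily induced subgraphs, *Combinatorica* 17 (1997), 577–596.
10. J. Yue, Linear hereditary quasirandomness, arXiv:2610.39317 (2026).
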